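\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\HH}{\mathcal H}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{Subpolynomial Bohnenblust--Hille Bounds\\ near the critical exponent\\ for products of cyclic groups}\\[0.35em]
\large A squaring argument and an entropy bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

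\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a function of interaction order at most $d$ on a product of cyclic groups of fixed order $K\ge2$. Its Fourier coefficients are known to satisfy the Bohnenblust--Hille inequality in $\ell^{p_d}$, $p_d=2d/(d+1)$, with a constant polynomial in $d$. We prove that in $\ell^{p_{(1+\varepsilon)d}}$ the constant is at most $\varepsilon^{-C}d^{C/\log\log d}$, in every dimension and with no homogeneity assumption. As a consequence, a Boolean function of approximate degree $d$ has Fourier entropy $O(d\log d/\log\log d)$. The endpoint $\varepsilon=0$ is not settled.
\end{abstract}

\tableofcontents

\section{Introduction}

The inequality of Bohnenblust and Hille \cite{BH} bounds the coefficients of a polynomial by its supremum, independently of the number of variables. The central quantitative question is how the constant depends on the degree.

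Subexponential bounds were found for the polytorus in \cite{BPS}, for the Boolean cube in \cite{DMP}, and for cyclic groups in \cite{PR}. The cyclic inequality goes back to \cite{SVZ}; see \cite{DGMMM} for the interaction-order setting. Pellegrino and Teixeira \cite{PT} then obtained polynomial growth on the polytorus. Polynomial bounds followed on the cube \cite{I,STV}, with exponent $2.943$ in \cite{STV}, and on cyclic groups in the work of Slote and Volberg \cite{SV}; see also \cite{BNPR}.

The bicoloring method behind these bounds pays a constant each time it halves the degree, and this produces a power of $d$. Here we divide the degree by a power of $\log d$ and still pay only a constant.

\subsection{The problem and the result}

Let $\Omega=C_K$ be the group of $K$-th roots of unity, with uniform measure. A function on $\Omega^N$ has \emph{order at most $d$} if each character in its Fourier expansion depends on at most $d$ coordinates. This class contains the polynomials of total degree at most $d$. Put $p_D=2D/(D+1)$ for real $D\ge1$. Constants $c,C>0$ depend only on $K$ and may change from line to line.

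\begin{theorem}[Subpolynomial bound]\label{thm:main}
Let $d\ge16$, $N\ge1$ and $0<\varepsilon\le1/2$. If $f:\Omega^N\to\C$ has order at most $d$ and $p=p_{(1+\varepsilon)d}$, then
\[
 \Big(\sum_\alpha|\wh f(\alpha)|^p\Big)^{1/p}
 \le\varepsilon^{-C}d^{C/\log\log d}\norm f_\infty .
\]
\end{theorem}

Interpolating the known polynomial bounds with Parseval's identity gives only a power of $d$ at this exponent. Theorem \ref{thm:main} follows from a tail estimate.

\begin{theorem}[Small coefficients]\label{thm:tail}
If in addition $\norm f_\infty\le1$, then for every $t\ge0$,
\[
 \sum_{\alpha:\ |\wh f(\alpha)|^2\le e^{-t(d+1)}}|\wh f(\alpha)|^2
 \le d^{C/\log\log d}(1+t)^Ce^{-t}.
\]
\end{theorem}

A bounded constant at $p_d$ would give $Ce^{-t}$ here. The theorem reaches this up to the factor $d^{o(1)}(1+t)^C$.

The approximate degree of a Boolean function is the least degree of a polynomial approximating it uniformly within $1/3$. The entropy--influence conjecture \cite{FK} would bound the Fourier entropy by a constant times the approximate degree; see \cite{ACKSW,PS} for questions of this kind. The polynomial Bohnenblust--Hille bounds give $O(d\log d)$; compare \cite{KKLMS}.

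\begin{corollary}[Fourier entropy]\label{cor:entropy}
If $F:\{-1,1\}^N\to\{-1,1\}$ has approximate degree at most $d$, where $d\ge16$, then
\[
 \sum_S\wh F(S)^2\log\frac1{\wh F(S)^2}\le C\,\frac{d\log d}{\log\log d}.
\]
\end{corollary}

\subsection{Provenance of the ingredients}

\paragraph{Bicoloring and mixed norms.}
Section \ref{sec:mixed} adapts the bicoloring, the two-block interpolation and the square function over levels of \cite{PT,SV}. It is used only after the effective degree has become small. Random partitions were applied to Fourier entropy in \cite{KKLMS}.

\paragraph{The first level.}
Lemma \ref{lem:first} concerns the $L^q$ influences studied in \cite{FHKL}. It is close in spirit to the bound on spectral sensitivity by approximate degree in \cite{ABKRT}.

\paragraph{Entropy tools.}
We use a pointwise form of Shearer's inequality, the idea of reducing correlations by conditioning on random coordinates \cite{RT}, a discrete F\"ollmer drift (see \cite{Le}), and Khasminskii's iteration of stopping times. The versions needed are proved below.

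\subsection{Important points in the proof}

\begin{enumerate}
\item \textbf{A restriction keeps its formal degree.}
If each variable stays alive with probability $r/d$, the spectrum moves to levels up to about $r$, but the supremum norm may still feel degree $d$. Lemma \ref{lem:growth} supplies the missing analytic control by repeated squaring.

\item \textbf{Light coordinates.}
Fixing variables that rarely belong to the spectrum loses little entropy. Otherwise a certain one-variable polynomial would be large at $0$, small on $[1/2,1]$, and of moderate size on a very large disc (Lemma \ref{lem:light}).

\item \textbf{Heavy coordinates.}
The remaining variables are fixed first. To avoid paying for their entropy at every step, each support set $S$ carries a marked subset $U$, and we mainly follow the entropy of $U$.

\item \textbf{Correlations.}
Which coordinates are heavy may depend on $S$. We locate them by conditioning on a small part of $S$. A small multiple of the entropy of $S$ pays for this conditioning.
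\end{enumerate}

\section{Fourier notation and weights}

From now on $f:\Omega^N\to\C$ has order at most $d$ and $\norm f_\infty\le1$. The letter $\HH$ denotes a finite-dimensional complex Hilbert space.

For $g:\Omega^B\to\HH$, let $g_S$ be the part of its Fourier expansion formed by characters with support exactly $S$. Put
\[
 \mu_g(S)=\norm{g_S}_2^2,\qquad \T_\rho g=\sum_S\rho^{|S|}g_S .
\]
On other product spaces $\T_\rho$ is defined in the same way from the Efron--Stein decomposition. Applied to a function on $\Omega^B$, the symbol $\E_D$ averages over the coordinates in $D$. When the coordinates in $D\subset B$ are about to be fixed and $T\subset B\setminus D$, we regard
\[
 g^T=\sum_{S:\ S\setminus D=T}g_S
\]
as a function of $x\in\Omega^D$ with values in $L^2(\Omega^{B\setminus D};\HH)$. Then $\norm{g^T(x)}^2=\mu_{g(x,\cdot)}(T)$.

An \emph{$s$-random set} contains each element independently with probability $s$. A \emph{restriction of size $r$} is obtained from $f$ by keeping an $(r/d)$-random set $B$ alive and fixing the other variables uniformly at random. For such a restriction $g$ and any function $\varphi$,
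\begin{equation}\label{eq:thin}
 \E\sum_T\mu_g(T)\varphi(|T|)=\sum_S\mu_f(S)\,\E\varphi(|S\cap B|).
\end{equation}

A \emph{weight for $g$} is a function $w$ with $0\le w(S)\le\mu_g(S)$. Its \emph{mass} is $\sum_Sw(S)$. A \emph{marked weight} is a function $w(S,U)\ge0$ on pairs $U\subset S$ whose first marginal is a weight. If $X$ is a function of $(S,U)$, then $w(X)$ denotes the total weight of the pairs with the same value of $X$, and
\[
 I(X)=\log\frac1{w(X)}.
\]
For probability measures we use the same notation and its conditional form $I(X\mid Y)$.

We shall often use the following trivial \emph{comparison principle}: for $q\ge0$,
\begin{equation}\label{eq:compare}
 w\{w(X)<e^{-a}q(X)\}\le e^{-a}\sum q .
\end{equation}

\begin{lemma}[Sampling]\label{lem:sampling}
Let $S$ be a random set, $n\ge1$ an integer, and $A$ an independent $(1/n)$-random set. For all $S$ outside an event of probability $e^{-a}$,
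\[
 \E\big[I(S\cap A\mid A)\,\big|\,S\big]\ge\frac{I(S)-a}n .
\]
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_n$ be a uniformly random partition of the ground set. For each partition, $\sum_S\prod_j\PP(S\cap A_j)\le1$. By Jensen's inequality the function $q(S)=\exp(-n\E[I(S\cap A\mid A)\mid S])$ has sum at most $1$. Apply \eqref{eq:compare}.
\end{proof}

\section{Analytic inputs}

\subsection{Hypercontractivity}

Potts hypercontractivity \cite[Proposition 3.1]{PR} states that $\norm{\T_\rho g}_2\le\norm g_p$ for $1<p\le2$ and $0\le\rho\le(p-1)^{\gamma_K}$, where $\gamma_K$ depends only on $K$ and $\gamma_2=1/2$. Positivity of $\T_\rho$ extends this to Hilbert-valued functions. By duality, if $G$ has order at most $l$, then
\begin{equation}\label{eq:hc}
 \norm G_q\le(q-1)^{\gamma_Kl}\norm G_2\qquad(q\ge2).
\end{equation}

\begin{lemma}[Fixing variables]\label{lem:fix}
Suppose $h:\Omega^D\to\HH$ has a weight $w$ of mass $m>0$, supported on sets of size at most $l$, where $l\ge1$. Suppose also $\norm h_2^2\le e^lm$. Then there is a function $\phi$ on $\Omega^D$ with
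\[
 0\le\phi\le e^{Cl},\qquad\E\phi=\tfrac14,\qquad m\phi(x)\le\norm{h(x)}^2 .
\]
\end{lemma}

\begin{proof}
Let $G=\sum_S\frac{w(S)}{\mu_h(S)}h_S$. Then $\langle G,h\rangle=m$ and $\norm G_2^2\le m$. The set where $\norm h^2>e^{Cl}m$ has measure at most $e^{l-Cl}$. By H\"older's inequality and \eqref{eq:hc} with $q=4$, it contributes at most $m/2$ to $\langle G,h\rangle$ when $C$ is large. By Cauchy--Schwarz, the integral of $\norm h^2$ over the complement is at least $m/4$. Take for $\phi$ a suitable multiple of $\norm h^2$ on that complement.
\end{proof}

We apply this lemma to the functions $g^T$. The traces $T$ with $\norm{g^T}_2^2>e^lw(T)$ have total weight at most $e^{-l}\norm g_2^2$, and will be discarded.

\subsection{The first level}

Let $\osc_if(x)$ be the diameter of the set of values of $f$ obtained by varying $x_i$.

\begin{lemma}\label{lem:first}
For $1<q\le2$,
\begin{equation}\label{eq:osc}
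 \Big\|\sum_i(\osc_if)^q\Big\|_2\le\frac{Cd}{q-1}.
\end{equation}
Consequently, a restriction $g$ of size $r\le d/2$ satisfies
\[
 \E\Big(\sum_i\mu_g(\{i\})^{q/2}\Big)^2\le\frac{C(1+r)^2}{(q-1)^2}.
\]
\end{lemma}

\begin{proof}
For \eqref{eq:osc} we may take $f$ real. Let $\psi=e^{\mathrm i\xi f}$ with $\xi\ge1$. By Taylor's formula, the part of $\psi$ of order above $jd$ has $L^2$ norm at most $\min\{1,\xi^{j+1}/(j+1)!\}$. Hence $\norm{\sum_i(\psi-\E_i\psi)}_2\le C\xi d$.

Let $\Delta_i$ be the change of $f$ when $x_i$ is resampled, and let $\E'$ average over the new value. Pointwise,
\[
 \operatorname{Re}\Big(\overline\psi\sum_i(\psi-\E_i\psi)\Big)=\sum_i\E'(1-\cos\xi\Delta_i).
\]
Integrate against $\xi^{-1-q}\,d\xi$ on $[1,\infty)$. Since $|\Delta_i|\le2$, the right side becomes at least $c\sum_i\E'|\Delta_i|^q\ge c\sum_i(\osc_if)^q$. This proves \eqref{eq:osc}.

Put $s=r/d$ and $\varphi_i=(\osc_i\E_Bf)^q$. For $i\in B$ we have $\mu_g(\{i\})^{1/2}\le\osc_i\E_{B\setminus\{i\}}f$. In the expanded square, compare the event $i,j\in B$ with the event $i,j\notin B$. A term with $i\ne j$ has expectation at most
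\[
 4s^2\,\E\big[(\E_j\varphi_i)(\E_i\varphi_j)\big]=4s^2\,\E\varphi_i\varphi_j ,
\]
because $\varphi_i$ does not depend on $x_i$. A diagonal term has expectation at most $Cs\,\E\varphi_i$. Now apply \eqref{eq:osc} to $\E_Bf$.
\end{proof}

\subsection{Growth of a restriction in complex directions}

The next estimate would be elementary without the factor $\sqrt\delta$. Boundedness is what produces that factor.

\begin{lemma}[Squaring]\label{lem:growth}
Let $v:\Omega^n\to\HH$ have order at most $D$, with $\norm{v(x)}\le1$ everywhere. Let $E$ contain the coordinates independently, with probabilities at most $s$, and let $x$ be uniform. For each $0<\delta\le1$ there is a random variable $Z=Z(E,x_{E^c})$ such that $\E Z^2\le Ce^{CsD}$ and
\[
 \Big\|\E_E\Big[v\prod_{i\in E}(1+z_i(x_i))\Big]\Big\|
 \le Z\exp\Big(C\sqrt\delta\sum_{i\in E}\norm{z_i}_\infty^2\Big)
\]
simultaneously for all mean-zero functions $z_i:\Omega\to\C$ with $\norm{z_i}_\infty\le\delta$.
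\end{lemma}

\begin{proof}
We start with an observation about one coordinate. Let $\mathcal M$ be a linear map between $L^2$ spaces of probability measures, with $\mathcal M1=1$. Suppose that every mean-zero $\psi$ satisfies $|\E\mathcal M\psi|\le\alpha\norm\psi_2$ and $\norm{\mathcal M\psi-\E\mathcal M\psi}_2\le\beta\norm\psi_2$. By Cauchy--Schwarz, for all $\varphi$ and $\zeta>0$,
\begin{equation}\label{eq:site}
 \norm{\mathcal M\varphi}_2^2\le(1+\alpha^2/\zeta)\,\big\|\T_{\sqrt{\beta^2+\zeta}}\,\varphi\big\|_2^2 .
\end{equation}
This is an operator norm bound between Hilbert spaces, so it tensorizes.

\emph{The Boolean case.}
Fix $(E,x_{E^c})$ and extend $v$ multilinearly in the coordinates of $E$. For $y\in\C^E$ put $W(x)=v(x+y)$, where $x\in\{-1,1\}^E$. Write $|y|$ for the Euclidean norm. Norms of functions below are $L^2$ norms in the variables indexed by $E$. Let $Z_0=1+\norm{\T_{100}v}$. By \eqref{eq:thin} and \eqref{eq:site},
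\begin{equation}\label{eq:crude}
 \E Z_0^2\le4e^{CsD},\qquad\norm W\le\norm{\T_2W}\le Z_0e^{|y|^2}.
\end{equation}

Fix a small $\kappa>0$. We prove by induction on $j$, for all $v$ at once, that there is $Z_j\ge1$ with
\begin{equation}\label{eq:induct}
 \norm W\le Z_je^{\gamma_j|y|^2}\quad\text{if }\norm y_\infty\le\kappa^2(1-\kappa)^j,
 \qquad(\E Z_j^2)^{1/2}\le C'e^{b_jsD}.
\end{equation}
Here $\gamma_0=1$, $\gamma_{j+1}=\frac23\gamma_j+C\kappa$, $b_0=C$, $b_{j+1}=b_j+C\kappa$, and $C'$ is a large absolute constant. The case $j=0$ is \eqref{eq:crude}.

Let $a_i$, $i\in E$, be independent signs with $\PP(a_i=-1)=\kappa$, and put $a_i=1$ off $E$. Define
\[
 V(x,a)=v(x)\otimes v(xa),\qquad
 \tilde y_i=\frac{y_i\mathbf 1_{a_i=1}}{1-\kappa},\qquad
 R(x,a)=V(x+\tilde y,a),
\]
where $V$ is extended multilinearly in $x$. Let $\rho=1-2\kappa$ and $\Theta=W\otimes\T_\rho W$.

Each of $V,R,\Theta$ is obtained from the coefficients of $v\otimes v$ by a tensor product of one-coordinate maps. In one coordinate,
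\begin{align*}
 V&=c_0+c_1x+c_2xa+c_3a,\qquad R=V+\tilde y\,(c_1+c_2),\\
 \Theta&=c_0+c_1(x+y)+c_2(\rho x+y)+c_3(x+y)(\rho x+y)\\
 &=\E_aR+c_3\big((1+\rho)xy+y^2\big).
\end{align*}
The part of $R$ odd in $x$ gives $|c_1+c_2|\le2\norm{R-\E R}$. The even part then gives $|c_3|\le C\kappa^{-1/2}\norm{R-\E R}$. So \eqref{eq:site} applies to the map $R\mapsto\Theta$ with $\alpha\le C\kappa^{-1/2}|y_i|^2$, $\beta\le1+C\kappa$ and $\zeta=\kappa$. Therefore
\[
 \norm{\T_{\sqrt\rho}W}^2=\langle W,\T_\rho W\rangle\le\norm\Theta
 \le e^{C\kappa|y|^2}\norm{\T_{1+C\kappa}R}.
\]

Next apply \eqref{eq:site} to $V\mapsto\T_2R$. Decompose $v$ into its homogeneous parts $v_k$ in the variables of $E$, and use \eqref{eq:hc}. This gives
\[
 \norm{\T_2R}\le e^{C|y|^2}\norm{\T_4V}
 \le e^{C|y|^2}\Big(\sum_k4^k\norm{v_k}_4\Big)^2\le CZ_0^2e^{C|y|^2}.
\]
The logarithm of $\norm{\T_t\varphi}$ is convex in $\log t$. Using this for $W$ and for $R$, we remove both noise operators:
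\[
 \norm W^2\le CZ_0^{C\kappa}e^{C\kappa|y|^2}\max\{1,\norm R\}.
\]

Condition on $a$. On the whole cube, $V(\cdot,a)$ is bounded by $1$ and has degree at most $2D$. The set $E'=\{i\in E:a_i=1\}$ still contains coordinates independently with probabilities at most $s$, and it supports $\tilde y$. Apply the induction hypothesis and average its square over $a$ and $x_{E\setminus E'}$. We get
\[
 \norm R\le Z'e^{\gamma_j|y|^2/(1-\kappa)^2},\qquad Z'\ge1,\qquad(\E Z'^2)^{1/2}\le C'e^{2b_jsD}.
\]
Taking $Z_{j+1}=CZ_0^{C\kappa}Z'^{1/2}$ and using H\"older's inequality completes the induction.

For $j=\lceil3\log(1/\kappa)\rceil$ we have $\gamma_j\le C\kappa$, $b_j\le C$ and $(1-\kappa)^j\ge1/2$. Since $v(y)$ is the mean of $W$, it follows that $\norm{v(y)}\le Z_je^{C\kappa|y|^2}$ whenever $\norm y_\infty\le\kappa^2/2$.

\emph{General $K$.}
For each coordinate choose two independent uniform points $\omega_i^\pm\in\Omega$, and let a sign select between them. This produces a Boolean function of degree at most $D$. With $y_i=z_i(\omega_i^+)-z_i(\omega_i^-)$, every function $\varphi$ on $\Omega$ satisfies
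\[
 \E\Big[\frac{1+y_i}2\varphi(\omega_i^+)+\frac{1-y_i}2\varphi(\omega_i^-)\Big]=\E(1+z_i)\varphi .
\]
Take $\kappa=2\sqrt\delta$ and average the Boolean estimate conditionally on $(E,x_{E^c})$. If $\delta$ is not small, use \eqref{eq:crude} instead.
\end{proof}

\section{A mixed-norm bound for small restrictions}\label{sec:mixed}

Fix $\Lambda\ge2$ and $1\le r\le d$. For a restriction $g$ of size $r$, let $\Psi(g)$ be the supremum of $me^\theta$ over all $0\le\theta\le\Lambda$ and all marked weights of mass $m$ such that, on their support,
\[
 |S|\le4|U|,\qquad|U|\le2r,\qquad w(U)\le e^{-\theta(|U|+1)}.
\]

\begin{proposition}\label{prop:poly}
We have $\E\Psi(g)\le(r\Lambda)^C$.
\end{proposition}

\begin{proof}
Put $\alpha=1-1/\Lambda$, $\beta_k=k/(k+\alpha)$ and $q_k=2\beta_k$. Define
\[
 \mathcal N(w)=\sum_{k\ge1}\Big(\sum_{|U|=k}w(U)^{\beta_k}\Big)^{1/\beta_k}.
\]
For a weight in the definition of $\Psi$, the mass with $|U|=k\ge1$ is at most
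\[
 e^{-\theta(k+1)(1-\beta_k)}\mathcal N(w)^{\beta_k}\le e^{1-\theta}(1+\mathcal N(w)).
\]
The mass with $U=\emptyset$ is at most $e^{-\theta}$. So it suffices to bound $\mathcal N$.

Let $k_0$ be a large absolute constant and $\chi(k)=\max\{4k+k^{3/4},\,4k_0+k_0^{3/4}\}$. Call a pair admissible if $|S|\le\chi(|U|)$. Let $a(n)$ be the supremum, over restriction sizes at most $r$, of $\E\sup_w\mathcal N(w)$, where $w$ is supported on admissible pairs with $1\le|U|\le n$.

\emph{Bicoloring.}
Let $n\ge2$ and let $w$ be supported on $2n/3<|U|\le n$. Split the alive set at random into $A$ and $A^c$. Keep a pair if both of its traces are admissible and each contains at least a third of $U$. This happens with probability at least $c$. For $|U|\le k_0$ that is clear. For $|U|>k_0$ it follows from Chebyshev's inequality, because $2^{-3/4}>1/2$. The retained weight $w'\le w$ has $\E w'(U)^{\beta_k}\ge c\,w(U)^{\beta_k}$. Hence $\mathcal N(w)\le C\,\E\mathcal N(w')$.

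For $k=k_1+k_2$ we have $\frac1{q_k}=\frac{k_1}k\frac1{q_{k_1}}+\frac{k_2}k\frac12$, and symmetrically. By the inequalities of H\"older and Minkowski, every matrix $b$ satisfies
\[
 \norm b_{q_k}\le\norm b_{\ell^{q_{k_1}}(\ell^2)}^{k_1/k}\,\norm{b^{\mathsf t}}_{\ell^{q_{k_2}}(\ell^2)}^{k_2/k}.
\]
Apply this to $w'(U)^{1/2}$, with rows $U\cap A$ of size $k_1$ and columns $U\setminus A$ of size $k_2$. Passing from an $\ell^{q_k}$ sum over $k_1$ to an $\ell^2$ sum costs at most $k^{1/(2k)}$. The reverse Minkowski inequality then combines the different values of $k_2$. We obtain
\[
 \mathcal N(w')\le2\big(\mathcal N(w_A)+\mathcal N(w_{A^c})\big),
\]
where $w_A(T,V)$ is the image of $w'$ under intersection with $A$.

\emph{Fixing one color.}
For $x\in\Omega^{A^c}$, define a marked weight for $g(x,\cdot)$ by
\[
 w_x(T,V)=\frac{w_A(T,V)}{w_A(T)}\norm{g^T(x)}^2 .
\]
Let $G=\sum_S\frac{w'(S)}{\mu_g(S)}g_S$. Fix $V$ of size $k_1$. Let $\Gamma$ and $\gamma$ be the vectors with entries $G^T$ and $g^T$ respectively, each multiplied by $(w_A(T,V)/w_A(T))^{1/2}$. Then
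\[
 \langle\Gamma,\gamma\rangle=w_A(V),\qquad\norm\Gamma_2^2\le w_A(V),\qquad\norm{\gamma(x)}^2=w_x(V).
\]
The order of $\Gamma$ is at most $Cn$. H\"older's inequality and \eqref{eq:hc} give
\[
 w_A(V)^{\beta_{k_1}}\le\Big(\frac{k_1+\alpha}{k_1-\alpha}\Big)^{Cn}\E\,w_x(V)^{\beta_{k_1}}.
\]
Since $k_1\ge2n/9$, the factor is at most $C$ for $n\ge5$, and at most $\Lambda^C$ for $n\le4$. Sum over $V$ and use Jensen's inequality. Thus $a(n)\le Ca(\lfloor2n/3\rfloor)$ for $n\ge5$, and $a(4)\le\Lambda^Ca(1)$.

For $n=1$, keep the pairs with $S\cap A=U$, which again has probability at least $c$, and fix $A^c$ in the same way. Only singletons $S=U$ remain. As $q_1-1\ge1/(2\Lambda)$, Lemma \ref{lem:first} gives $a(1)\le(r\Lambda)^C$. Iterating the recursion proves the proposition.
\end{proof}

\section{Light coordinates}

Write $\pi^R=\prod_{i\in R}\pi_i$. In the setting of the next lemma, Lemma \ref{lem:fix} would give the bound $e^{Cr}$. We improve it to $e^{Cr/M}$.

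\begin{lemma}\label{lem:light}
Let $\theta\ge C$, $2\le M\le\theta^{1/10}$ and $r\ge\theta^{10}$. Put $u=r/M$, $\kappa=\theta^{1/8}$ and $L=\theta^{2/5}$. Let $h:\Omega^D\to\HH$ satisfy $\norm h_2^2\le e^\kappa$. Let $E\subset D$ be $(1/M)$-random, let $x$ be uniform, and write $\varrho=(E,x_{D\setminus E})$. Assume the following.
\begin{enumerate}
\item[(a)] The function $h$ has a weight $v$ of mass $1$, supported on $|R|\le2r$, with $v(R)\le e^{Lr}\pi^R$. Here $0\le\pi_i\le e^{-\theta/2}$ and $\sum_i\pi_i\le2r$.
\item[(b)] For $\varrho$ outside an event of probability at most $e^{-\theta u/2}$,
\[
 \Big|\E_E\Big[\norm h^2\prod_{i\in E}(1+z_i(x_i))\Big]\Big|\le e^{7\theta u}
\]
for all mean-zero $z_i$ with $\norm{z_i}_\infty\le e^{-\theta/9}$ and $\sum_i\norm{z_i}_\infty^2\le e^{\theta/40}r$.
\end{enumerate}
Then there is a function $\phi(\varrho)$ with $0\le\phi\le e^{Cu}$, $\E\phi=1/4$ and $\phi\le\E_E\norm h^2$.
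\end{lemma}

\begin{proof}
Let $G=\sum_R(v(R)/\mu_h(R))^{1/2}h_R$, so that $\norm G_2=1$ and $\langle G,h\rangle\ge1$. Put
\[
 \nu(\varrho)=\E_E\norm G^2,\qquad F_0(\varrho)=\E_E\norm h^2 ,
\]
and let $\QQ$ be the law of $\varrho$ with density $\nu$. We have $1\le\E\sqrt{\nu F_0}$. An event $\mathcal B$ contributes at most $(\QQ(\mathcal B)\,\E F_0\mathbf 1_{\mathcal B})^{1/2}$ to this expectation. Call $\mathcal B$ \emph{removable} if $\QQ(\mathcal B)\le Ce^{-2\kappa}$ or $\E F_0\mathbf 1_{\mathcal B}\le e^{-\kappa}$.

We shall show that $\nu\le e^{Cu}$ outside a bounded number of removable events. The event $\{\nu\le e^{Cu},\ F_0>e^{C'u}\}$ is removable for large $C'$, by Markov's inequality. It then follows that $\{F_0\le e^{C'u}\}$ contributes at least $1/2$. So the integral of $F_0$ over this set is at least $1/4$, which gives $\phi$.

\emph{Step 1: the likelihood process.}
Order $D$. Let $\mathcal F_k$ record which of the first $k$ coordinates lie in $E$, and the values of those that do not. Substitute the values recorded in $\mathcal F_{k-1}$ into $G$ and normalize in $L^2$. Let $1+m_k$ be the marginal density of $x_k$ under the squared norm of this function, and let $q_k$ be its spectral mass on sets containing $k$. If the function vanishes, put $m_k=0$ and $q_k=0$.

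Both quantities are $\mathcal F_{k-1}$-measurable, and $m_k$ has mean zero on $\Omega$. Expanding the squared norm and using Parseval's identity gives
\[
 \norm{m_k}_\infty\le3K\sqrt{q_k},\qquad\E_\QQ\sum_kq_k\le2r,\qquad\nu=\prod_{k\notin E}(1+m_k(x_k)).
\]
In particular the event $\{\sum_kq_k>e^{2\kappa}r\}$ is removable. The exceptional event in (b) is removable too, since $\E\nu^2\le C^r$ by \eqref{eq:hc}. Call $k$ \emph{heavy} if $q_k>e^{-\theta/4}$, and \emph{light} otherwise.

\emph{Step 2: the light factors.}
Let $y_k=m_k$ for light $k$ and $y_k=0$ for heavy $k$. Define
\[
 \mathcal L(\tau)=\prod_{k\notin E}(1+\tau y_k(x_k)),\qquad
 F(\tau)=\E_E\Big[\norm h^2\prod_{k\in E}\big(1-\tau(M-1)y_k(x_k)\big)\Big].
\]
Both are nonnegative for $0\le\tau\le1$, and $F(0)=F_0$. Fix all of $x$ and average over the indicators of $E$, starting from the last one. Each factor averages to $1$. Hence
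\begin{equation}\label{eq:identity}
 \E\,\mathcal L(\tau)F(\tau)=\norm h_2^2\le e^\kappa .
\end{equation}

Outside the two events of Step 1, hypothesis (b) gives $|F(\tau)|\le e^{7\theta u}$ for complex $|\tau|\le e^{\theta/100}$. So on $[0,1]$ the function $F$ is within $1$ of its Taylor polynomial of degree $\lceil700u\rceil$. A polynomial $p$ of degree $n\ge1$ satisfies $|p(0)|\le C^n\int_{1/2}^1|p|$, as its Legendre expansion shows. Therefore
\[
 F_0\le e^{Cu}\Big(1+\int_{1/2}^1F(\tau)\,d\tau\Big).
\]
By concavity of the logarithm, $\mathcal L(\tau)\ge\mathcal L(1)^\tau$ on $[0,1]$. Also $\E\mathcal L(1)=1$. By \eqref{eq:identity}, the integral of $F_0$ over the remaining part of $\{\mathcal L(1)>e^{au}\}$ is at most $e^{Cu}(e^{-au}+e^{\kappa-au/2})$. For a large constant $a$, this part is removable.

\emph{Step 3: the heavy factors.}
Enlarge $\QQ$ by sampling $R\subset E$ with conditional law $\gamma(R)=\norm{G^R(x_{D\setminus E})}^2/\nu(\varrho)$. Then
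\[
 \QQ(k\in R\mid\mathcal F_{k-1})=q_k/M.
\]
By (a), $\norm{G^R}_2^2\le e^{Lr+2r}\pi^R$. By \eqref{eq:hc}, the inequality $\norm{G^R(x)}^2\le e^{Cr}\norm{G^R}_2^2$ fails with $\QQ$-probability at most $e^{-r}$. The same is true of $\nu\ge e^{-r}$. So the event $\mathcal E=\{\gamma(R)\le e^{2Lr}\pi^R\}$ has $\QQ(\mathcal E^c)\le2e^{-r}$.

Let $H$ be any set determined by $\varrho$ with $|H|\le re^{\theta/4}$. Then $\sum_R\pi^Re^{\theta|R\cap H|/4}\le e^{3r}$. By Jensen's inequality,
\[
 \E_\QQ\big[\,|R\cap H|\mathbf 1_{\mathcal E}\,\big|\,\varrho\big]\le13Lr/\theta .
\]

Put $b=14MLr/\theta$. Start at a stopping time at which the conditional probability of $\mathcal E^c$ is at most $e^{-r/2}$. Let $H$ collect the subsequent heavy indices until the sum of their $q_k$ reaches $2b$, or the process ends. Membership in $H$ is predictable, and $|H|\le re^{\theta/4}$. The conditional expectation of $\sum_{k\in H}q_k$ is therefore at most
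\[
 M\big(13Lr/\theta+2re^{-r/2}\big)\le b .
\]
So the sum reaches $2b$ with conditional probability at most $1/2$.

By Doob's inequality, the conditional probability of $\mathcal E^c$ stays below $e^{-r/2}$ throughout, except with probability $2e^{-r/2}$. Iterating,
\[
 \QQ\Big(\sum_{k\text{ heavy}}q_k>u\Big)\le2e^{-r/2}+2^{-\lfloor u/(3b)\rfloor}\le e^{-2\kappa},
\]
because $u/b\ge\theta^{2/5}/14$.

Under $\QQ$, a heavy factor of $\nu$ has conditional mean at most $e^{9K^2q_k}$. The product of the heavy factors, multiplied by $\exp(-9K^2\sum_{k\text{ heavy}}q_k)$, thus has expectation at most $1$. Hence that product is at most $e^{Cu}$ outside a removable event. Together with Step 2 this bounds $\nu$.
\end{proof}

\section{The entropy bootstrap}

Let $d$ be large and $\Lambda\ge\log d$. Let $M$ be the largest even integer not exceeding $(\log d)^{1/20}$, and put
\[
 \sigma=1/M,\qquad\eta=4/M .
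\]

\subsection{Witnesses and regular restrictions}

For a marked weight, define the \emph{excess}
\[
 X_{r,\theta}(S,U)=\eta I(S)+I(U)-\frac\theta2|U|-\Big(\eta+\frac12\Big)\theta r .
\]
A \emph{witness of rate $\theta$} for a restriction of size $r$ is a marked weight with $X_{r,\theta}\ge0$ on its support. If $|U|\le2r$, the coefficient of $-\theta$ lies between $r/2$ and $2r$. Hence
\begin{equation}\label{eq:rate}
 X_{r,\theta}\ge yr\quad\Longrightarrow\quad X_{r,\theta'}\ge0
 \quad\text{for }\theta'\le\theta+\min\{y/2,\,2y\}.
\end{equation}

Let $g$ be a restriction of size $r$ with alive set $B$, and put $u=r/M$. Assign the coordinates of $B$ independently to disjoint sets $P$ and $Q$, with probabilities $\sigma$ and $1/2$. Let $A$ be a $2\sigma$-random subset of $Q$. Let $E$ be a $\sigma$-random subset of $B\setminus(P\cup A)$. Fixing the variables in $B\setminus A$ uniformly gives a restriction $g'$ of size $u$.

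Given $P$ and $A$, consider the vector
\[
 \big(\norm{f^{T^*}(x)}^2\big)_{T^*\subset P\cup A}\in\ell^2
\]
as a function of all variables outside $P\cup A$. It has order at most $2d$ and norm at most $1$. If we condition on $P$ and $A$ only, then $E$ contains coordinates independently with probabilities at most $u/d$. Let $Z_n$ be the variable supplied by Lemma \ref{lem:growth} for $\delta=e^{-n}$. Thus $\E Z_n^2\le Ce^{Cu}$.

Call the restriction \emph{regular} if
\begin{equation}\label{eq:regular}
 \sum_{|S|>(1+1/\Lambda)r}\mu_g(S)\le e^{-\Lambda^2},
 \qquad\E[Z_n^2\mid B,x_{B^c}]\le e^r\quad(n=0,1,\dots,\lfloor\Lambda\rfloor).
\end{equation}
If $r\ge\Lambda^{19}$, regularity fails with probability at most $e^{-\Lambda}$. This follows from \eqref{eq:thin} and the inequalities of Chernoff and Markov.

\subsection{Dividing the size by $M$}

\begin{proposition}\label{prop:step}
Let $\Lambda^{20}\le r\le d$. Suppose a regular restriction $g$ of size $r$ has a witness of mass $m$ and rate $\theta\le\Lambda$, with $me^\theta\ge e^{\sqrt{\log d}}$. Then there is $\theta'\le\theta+10\log\Lambda$ such that the restrictions $g'$ have witnesses of rate $\theta'$ and masses $m'$ with
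\[
 \E[m'\mid B,x_{B^c}]\,e^{\theta'}\ge c\,me^\theta .
\]
\end{proposition}

\begin{proof}
The hypotheses give $m\ge e^{-\Lambda}$ and $M\le\theta^{1/10}$. A weight or probability is \emph{negligible} if it is at most $e^{-c\Lambda^2}$ on average. A statement holds \emph{typically} if it fails with negligible probability. The new witnesses may depend on auxiliary randomness, since we can take the best one for each $g'$.

Discard the sets with $|S|>(1+1/\Lambda)r$, and sample $(S,U)$ from the normalized weight $\PP$. From now on $I$ refers to $\PP$ and is conditional on the random sets of coordinates. Put
\[
 T=S\cap A,\qquad T'=S\cap P .
\]
Typically $|T|\le2u$.

\emph{Step 1: the direct route.}
Let $V\subset T$ be any function of $(S,U,A)$. Fix $B\setminus A$ by Lemma \ref{lem:fix} with $l=2r$, multiplying the weight of $(S,U)$ by the function $\phi$ attached to $T$. This lowers $X_{u,\theta}(T,V)$ by at most $Cr=CMu$. If the event $X_{u,\theta}(T,V)\ge\theta^{1/8}u$ has probability above $\theta^{-10}$, then \eqref{eq:rate} proves the proposition with $\theta'=\theta+10\log\theta$. So we may assume that
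\begin{equation}\label{eq:nogain}
 \PP\big(X_{u,\theta}(T,V)\ge\theta^{1/8}u\big)\le\theta^{-10}
\end{equation}
for every such $V$. We may assume the same after any further discarding of pairs that leaves mass at least $m/2$. The choice $V=T$ gives
\begin{equation}\label{eq:trace}
 \PP\big(I(T)\ge2\theta u\big)\le2\theta^{-10},
\end{equation}
and likewise for $T'$.

For a random partition $A_1,\dots,A_M$ of $B$, \eqref{eq:compare} shows that typically $I(S)\le\sum_jI(S\cap A_j)+r$. It also shows that typically $I(S,U)\le I(S)+3r$. By \eqref{eq:trace} we may therefore discard the pairs with $I(S,U)>4\theta r$. Keep the names $w$ and $\PP$ for the remaining weight and its normalization. Every function $X$ of $(S,U)$ now has $I(X)\le4\theta r$, and normalization leaves $X_{r,\theta}\ge-3\Lambda$.

\emph{Step 2: conditioning on $T'$.}
Let $H(s)$ be the expected Shannon entropy of the trace of $S$ on an $s$-random set. Its derivative is the sum over $i$ of the conditional entropy of $\mathbf 1_{i\in S}$, given the trace on an $s$-random set of other coordinates. Thus $\Delta(s)=H(s)-sH(1)$ is concave and vanishes at $0$ and $1$. Write $\Delta=\Delta(\sigma)$.

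By concavity, the mutual information of $T'$ and $S\cap Q$ is
\begin{equation}\label{eq:mutual}
 \Delta+\Delta(\tfrac12)-\Delta(\tfrac12+\sigma)\le\Delta+2\sigma\Delta(\tfrac12)\le2\Delta .
\end{equation}
For $i\in B\setminus P$ put $\pi_i=\PP(i\in S\mid T')$, so that $\sum_i\pi_i\le2r$. The expected relative entropy of the conditional law of $S\setminus P$ with respect to the product of its marginals is
\begin{equation}\label{eq:total}
 (1-\sigma)H'(\sigma)-H(1)+H(\sigma)=(1-\sigma)\Delta'(\sigma)+\Delta\le M\Delta .
\end{equation}

Define
\[
 Y=\frac\eta u\,\E[I(T)\mid S,Q]+\frac2r\Big(I(U\cap Q)-\frac\theta2|U\cap Q|\Big)-\Big(\eta+\frac12\Big)\theta .
\]
On average $U\cap Q$ carries at least half the entropy of $U$. The witness condition therefore gives
\[
 \E Y\ge\eta\Delta/u-1=4\Delta/r-1 .
\]
By Lemma \ref{lem:sampling}, the average over $A\subset Q$ of $X_{u,\theta}(T,U\cap A)/u$ is typically at least $Y-2$. Both $Y$ and $X_{u,\theta}/u$ are bounded by $\theta^2$ in absolute value. So \eqref{eq:nogain} yields
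\begin{equation}\label{eq:upper}
 \E(Y-2\theta^{1/8})_+\le1,\qquad\text{and hence}\qquad\Delta\le\theta^{1/8}r .
\end{equation}

Let $\iota=I(U\cap Q)-I(U\cap Q\mid T')$. Given $S\cap Q$, the set $U\cap Q$ has at most $4^r$ values. The negative part of a log-likelihood ratio has mean at most $1$. So \eqref{eq:mutual} gives $\E\iota_+\le2\Delta+2r+1$. Put $Y_1=Y-2\iota_+/r$. The terms in $\Delta$ cancel, and $\E Y_1\ge-C$.

Consider the event
\[
 \mathcal G=\big\{\PP(S\mid T')\le e^{\theta^{3/8}r}\pi^{S\setminus P}\big\}.
\]
By \eqref{eq:total}, \eqref{eq:upper} and Markov's inequality, $\PP(\mathcal G^c)\le\theta^{-1/8}$. Using \eqref{eq:upper} once more,
\begin{equation}\label{eq:Y1}
 \E Y_1\mathbf 1_{\mathcal G}\ge-C .
\end{equation}

\emph{Step 3: fixing the heavy coordinates.}
Put
\[
 J=\{i\in B\setminus P:\pi_i>e^{-\theta/2}\},\qquad W=(U\cap Q)\setminus J,\qquad V=W\cap A .
\]
The set $J$ depends on $P$ and $T'$. Compare the conditional law of $U\cap Q$ with $\PP(W\mid T')\,\pi^{U\cap Q\cap J}$, whose sum is at most $e^{2r}$. By \eqref{eq:compare}, typically
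\begin{equation}\label{eq:drop}
 I(W\mid T')-\frac\theta2|W|\ge I(U\cap Q\mid T')-\frac\theta2|U\cap Q|-3r .
\end{equation}

For each $T'$, fix the variables in $D_1=J\setminus(A\cup E)$ by Lemma \ref{lem:fix} with $l=2r$. This attaches to each trace $S\setminus D_1$ a function $\phi_1\le e^{Cr}$ of $x_{D_1}$. On the negligible set of traces where the lemma does not apply, put $\phi_1=1/4$; these will be discarded. Enlarge $\PP$ by sampling $x_{D_1}$ with density $4\phi_1$, and write
\[
 \omega=(P,\ Q,\ T',\ A\cap J,\ E\cap J,\ x_{D_1}).
\]
The density of $x_{D_1}$ given the other entries of $\omega$ is typically at least $e^{-r}$. So typically $I(W\mid\omega)\ge I(W\mid T')-Cr$.

Given $\omega$, the set $A\setminus J$ is a $2\sigma$-random subset of $Q\setminus J$, independent of $(S,U)$. Apply Lemma \ref{lem:sampling} to $W$, and then use \eqref{eq:drop} and \eqref{eq:Y1}. The variable
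\[
 Y_2=\frac1u\Big(\eta I(T)+I(V\mid\omega,A)-\frac\theta2|V|\Big)-\Big(\eta+\frac12\Big)\theta
\]
satisfies $\E Y_2\mathbf 1_{\mathcal G}\ge-C$. Atypical events do not matter here, since $Y_2\ge-\theta^2$ and $Y_1\le\theta^2$.

Summing tail probabilities, we find an integer $j\ge0$ such that
\[
 \PP\big(\mathcal G\cap\{Y_2\ge j-C\}\big)\ge\frac1{2(j+1)^2}.
\]
Necessarily $j\le\theta^2$, because $V$ takes at most $e^{4\theta r}$ values for each choice of the random sets. Remove from this event the exceptional traces above, the cases $|T|>2u$, and the cases where $I(T)$ or $I(T')$ is at least $2\theta u$. Call the result $\mathcal G'$. By \eqref{eq:trace}, the weight $w_1=w\phi_1\mathbf 1_{\mathcal G'}$ has expected mass
\[
 m_1\ge cm/(j+1)^2 .
\]
For a given $T'$, it does not depend on $E\setminus J$.

\emph{Step 4: fixing the light coordinates.}
Fix $\omega$, $A$ and $T$. Let $D_2=B\setminus(P\cup A\cup J)$. Let $h$ be the part of $g$ with trace $T'\cup T$ on $P\cup A$, evaluated at $x_{D_1}$. We view it as a function on $\Omega^{D_2}$ with values in $L^2(\Omega^{P\cup A\cup(E\cap J)})$. Summing $w_1$ over the pairs with this trace and with $S\cap D_2=R$ gives a weight $v(R)$ for $h$. Let $v_*$ be its mass.

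Discard the cases in which one of the following fails:
\[
 v_*\ge e^{-3r}\PP(T')\pi^T,\qquad v_*\ge e^{-r}\PP(T')\PP(T),\qquad
 v_*\ge e^{-r}\norm h_2^2,\qquad v_*\ge\sum_{|R|>2r}\mu_h(R).
\]
The discarded weight is negligible, by \eqref{eq:compare} and \eqref{eq:regular}. The definition of $\mathcal G'$ now gives
\[
 v(R)\le e^{\theta^{2/5}r}v_*\pi^R,\qquad v_*\ge e^{-5\theta u}.
\]
So $h/\sqrt{v_*}$ satisfies hypothesis (a) of Lemma \ref{lem:light}.

For hypothesis (b), take $n=\lfloor\theta/9\rfloor$. By regularity, $Z_n>e^{\theta u}$ has probability at most $e^{-\theta u}$ when the variables are uniform. Discard the cases in which its conditional probability, over $E\setminus J$ and $x_{D_2}$, exceeds $e^{-\theta u/2}$. Their weight is negligible, by Markov's inequality and $\phi_1\le e^{Cr}$. In the other cases (b) follows from Lemma \ref{lem:growth}, with $z_i=0$ on $E\cap J$, and from the lower bound on $v_*$.

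Put $\kappa=\theta^{1/8}$. We obtain a function $\phi_2\ge0$ of $E\setminus J$ and $x_{D_2\setminus E}$, with $v_*\phi_2\le\E_{E\setminus J}\norm h^2$, in one of two ways.
\begin{enumerate}
\item[(i)] If $\norm h_2^2\le e^\kappa v_*$, Lemma \ref{lem:light} gives $\phi_2\le e^{Cu}$ with mean $1/4$.
\item[(ii)] Otherwise $h$ has a weight of mass $e^\kappa v_*/2$ on sets of size at most $2r$. Apply Lemma \ref{lem:fix} and average over the coordinates in $E\setminus J$. This gives $\phi_2\le e^{Cr}$ with mean $e^\kappa/8$.
\end{enumerate}
Keep only the case that carries the larger part of $m_1$, and put $w_2=w_1\phi_2$.

\emph{Step 5: the new witness.}
All variables outside $P\cup A\cup E$ are now fixed. For each $T$, the function $g^T$ of $x_{P\cup E}$ has squared $L^2$ norm at least $w_2(T)$. Discard $T$ if this squared norm exceeds $e^uw_2(T)$, or if the part of order above $5u$ has squared norm exceeding $w_2(T)/2$. By \eqref{eq:regular} and Chernoff's inequality, the loss is negligible. Lemma \ref{lem:fix} then gives $\phi_3\le e^{Cu}$ with mean $1/8$ and $w_2(T)\phi_3\le\mu_{g'}(T)$.

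Put $w_3=w_2\phi_3$. Its image under $(S,U)\mapsto(T,V)$ is a marked weight for $g'$, and
\[
 w_3(T)\le e^{Cr}\PP(T).
\]
Let $\bar w(T')$ be the sum of $w\phi_1$ over all pairs with trace $T'$ on $P$. The expected value of $\sum_{T'}\bar w(T')$ is at most $1$, and $w_3$ has mass at most $1$. By \eqref{eq:compare}, after discarding a negligible weight,
\[
 w_3(V)\le e^u\,\frac{w_3(T',V)}{\bar w(T')}\le b\,\PP(V\mid\omega,A).
\]
Here $b=e^{Cu}$ in case (i) and $b=e^{Cr}$ in case (ii).

Recall that $\eta r=4u$ and that $Y_2\ge j-C$ on $\mathcal G'$. In case (i), the new weight has excess $X_{u,\theta}\ge(j-C)u$ and expected mass at least $cm_1$. In case (ii), it has excess at least $(j-CM)u$ and expected mass at least $ce^\kappa m_1$. By \eqref{eq:rate} we may take, respectively,
\[
 \theta'=\theta+2\log(j+1)-C,\qquad\theta'=\theta+2\log(j+1)-CM .
\]
Since $j\le\theta^2$, and $\kappa\ge CM$ for large $d$, both choices prove the proposition.
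\end{proof}

\section{Subpolynomial cyclic Bohnenblust--Hille bounds}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We may assume $\theta:=t-\log K\ge0$. Let $w(S)$ be the sum of $|\wh f(\alpha)|^2$ over the coefficients in the statement that have support $S$. Let $m$ be the mass of $w$. Then $w(S)\le e^{-\theta(d+1)}$. Mark each $S$ with $U=S$, and put $\Lambda=(t+\log d)^2$.

If $d\le\Lambda^{20}$, or if $d$ is bounded by a constant, Proposition \ref{prop:poly} with $r=d$ gives $me^\theta\le\Lambda^C$, which suffices.

Otherwise put $r_n=d/M^n$, and let $n_*$ be the first index with $r_{n_*}<\Lambda^{20}$. Then $r_{n_*}\ge\Lambda^{19}$ and $n_*\le C\log d/\log\log d$. For a restriction of size $r_n$, let $\Phi_n$ be the supremum of $\tilde me^{\vartheta}$ over its witnesses of mass $\tilde m$ and rate $\vartheta\le t+10n\log\Lambda$. These rates are at most $\Lambda$, so $\Phi_n\le e^\Lambda$.

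The weight $w$ is a witness of rate $\theta$ for $f$, so $me^\theta\le\Phi_0$. Irregular restrictions contribute at most $1$ to $\E\Phi_n$. Proposition \ref{prop:step} therefore gives
\begin{equation}\label{eq:iterate}
 \E\Phi_n\le C\,\E\Phi_{n+1}+e^{\sqrt{\log d}}+1\qquad(n<n_*).
\end{equation}

Consider finally a witness of rate $\vartheta$ for a regular restriction of size $r=r_{n_*}$. Rates bounded by a constant contribute at most $C$ to $\Phi_{n_*}$. Sets with $|S|>(1+1/\Lambda)r$ contribute at most $1$. Each other pair satisfies
\[
 I(S)\ge\vartheta r\qquad\text{or}\qquad I(U)\ge\vartheta(r+|U|)/2 .
\]
In the first case replace the mark by $U'=S$. In the second, enlarge it to a set $U'\subset S$ of size $\max\{|U|,\lceil|S|/4\rceil\}$. In both cases the stated lower bound is at least $(\vartheta-C)(|U'|+1)$. A given $U'$ arises from at most $2^{|U'|}$ old marks. So the new marginal weight of $U'$ is at most $e^{-(\vartheta-C)(|U'|+1)}$.

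Thus $\Phi_{n_*}\le C(1+\Psi)$ on regular restrictions, and Proposition \ref{prop:poly} gives $\E\Phi_{n_*}\le\Lambda^C$. Iterating \eqref{eq:iterate},
\[
 me^\theta\le C^{n_*}\big(\Lambda^C+e^{\sqrt{\log d}}\big)\le d^{C/\log\log d}(1+t)^C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\norm f_\infty=1$. We have
\[
 (d+1)(1-p/2)=\frac{d+1}{(1+\varepsilon)d+1}\le1-\frac\varepsilon4 .
\]
Group the coefficients according to $e^{-(n+1)(d+1)}<|\wh f(\alpha)|^2\le e^{-n(d+1)}$. By Theorem \ref{thm:tail},
\[
 \sum_\alpha|\wh f(\alpha)|^p\le e\,d^{C/\log\log d}\sum_{n\ge0}(1+n)^Ce^{-\varepsilon n/4}
 \le\varepsilon^{-C}d^{C/\log\log d}.
\]
Take $p$-th roots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
By the usual majority amplification, for each $j\ge1$ there is a polynomial $f_j$ of degree at most $Cjd$ with $\norm{f_j}_\infty\le1$ and $\norm{F-f_j}_\infty\le e^{-j}$. Put $\ell=\log d/\log\log d$, and apply Theorem \ref{thm:tail} to $f_j$ with $t=Cj\ell$. By Parseval's identity, all but $e^{-j}$ of the squared Fourier mass of $f_j$ lies on a set $\mathcal A_j$ with $|\mathcal A_j|\le e^{Cj^2d\ell}$. The same holds for $F$ with error $Ce^{-j}$.

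Sample $S$ with probability $\wh F(S)^2$, and let $J$ be the least $j$ with $S\in\mathcal A_j$. Then $J$ has exponential tails. The entropy of $S$ is at most the entropy of $J$ plus $\E\log|\mathcal A_J|$, and this is at most $Cd\ell$.
\end{proof}

\section{Comparison with \cite{SV}}

The argument of \cite{SV} uses balanced splittings and closes the lowest levels by a Bernstein estimate, at a cost $d^3$. Here balanced splittings are used only at sizes below $(t+\log d)^C$. The cost of the first level is then governed by the size of the restriction, through Lemma \ref{lem:first}. At larger sizes, Lemma \ref{lem:light} replaces hypercontractivity. The order $K$ affects only the constant in the exponent $C/\log\log d$.

\begin{remark}[Origin of the rate]
The proof needs $M$ to be a small power of the rate $\theta$, and rates below $\log d$ must be treated. This leads to about $\log d/\log\log d$ steps.
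\end{remark}

\begin{remark}[Scope]
Theorem \ref{thm:main} gives a constant $d^{o(1)}$ even for $\varepsilon=d^{-o(1)}$. It does not give one at $\varepsilon=0$, since the bounds of Theorem \ref{thm:tail} are then no longer summable over $t$. We do not decide whether the constant at $p_d$ is subpolynomial, or whether it is bounded.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ABKRT} S. Aaronson, S. Ben-David, R. Kothari, S. Rao, A. Tal, \emph{Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem}, STOC 2021.

\bibitem{ACKSW} S. Arunachalam, S. Chakraborty, M. Kouck\'y, N. Saurabh, R. de Wolf, \emph{Improved bounds on Fourier entropy and min-entropy}, ACM Trans. Comput. Theory 13 (2021).

\bibitem{BNPR} A. Barbosa, D. N\'u\~nez-Alarc\'on, D. Pellegrino, A. Raposo Jr., \emph{Polynomial Bohnenblust--Hille bounds and Hardy--Littlewood inequalities for finite local systems}, arXiv:2610.15363.

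\bibitem{BPS} F. Bayart, D. Pellegrino, J. B. Seoane-Sep\'ulveda, \emph{The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$}, Adv. Math. 264 (2014).

\bibitem{BH} H. F. Bohnenblust, E. Hille, \emph{On the absolute convergence of Dirichlet series}, Ann. of Math. 32 (1931).

\bibitem{DGMMM} A. Defant, D. Galicer, M. Mansilla, M. Masty\l o, S. Muro, \emph{Support-sensitive Bohnenblust--Hille inequalities and local invariants on Hamming schemes}, arXiv:2607.05594.

\bibitem{DMP} A. Defant, M. Masty\l o, A. P\'erez, \emph{On the Fourier spectrum of functions on Boolean cubes}, Math. Ann. 374 (2019).

\bibitem{FHKL} Y. Filmus, H. Hatami, N. Keller, N. Lifshitz, \emph{On the sum of the $L_1$ influences of bounded functions}, Israel J. Math. 214 (2016).

\bibitem{FK} E. Friedgut, G. Kalai, \emph{Every monotone graph property has a sharp threshold}, Proc. Amer. Math. Soc. 124 (1996).

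\bibitem{I} P. Ivanisvili, \emph{Polynomial growth of Bohnenblust--Hille constants on the Hamming cube}, arXiv:2609.12427.

\bibitem{KKLMS} E. Kelman, G. Kindler, N. Lifshitz, D. Minzer, M. Safra, \emph{Towards a proof of the Fourier-entropy conjecture?}, Geom. Funct. Anal. 30 (2020).

\bibitem{Le} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013).

\bibitem{PS} M. Paraashar, N. Saurabh, \emph{Fourier entropy bounds via approximations}, arXiv:2611.06451.

\bibitem{PR} D. Pellegrino, A. Raposo Jr., \emph{Subexponential Bohnenblust--Hille inequalities on finite cyclic groups}, arXiv:2608.05366.

\bibitem{PT} D. Pellegrino, E. Teixeira, \emph{Polynomial growth of complex polynomial Bohnenblust--Hille constants}, arXiv:2608.16584.

\bibitem{RT} P. Raghavendra, N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, SODA 2012.

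\bibitem{STV} J. Slote, C.-K. Tseng, A. Volberg, \emph{An $m^{2.943}$ Bohnenblust--Hille bound on the Boolean cube}, arXiv:2609.21144.

\bibitem{SV} J. Slote, A. Volberg, \emph{Polynomial Bohnenblust--Hille bounds for product of cyclic groups}, arXiv:2609.07758.

\bibitem{SVZ} J. Slote, A. Volberg, H. Zhang, \emph{Bohnenblust--Hille inequality for cyclic groups}, Adv. Math. 452 (2024).

\end{thebibliography}

\end{document}
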